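\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{THE HAM SANDWICH AND NECKLACE PROBLEMS FOR SELF-ADJOINT MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The ham sandwich and necklace theorems divide several measures into equal parts
simultaneously. In the matrix form of these problems, measures become
self-adjoint matrices and sets become projections: given $m$ matrices of size
$nd$, is there an orthogonal decomposition into $n$ subspaces of dimension $d$,
each carrying exactly $1/n$ of the trace of every matrix?

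For all large $d$, we determine the largest $m$ for which this is possible for
every $n$, up to an additive error of $1$ in the real case and $2$ in the complex
case. Any $2d-2$ real symmetric or $4d-4$ Hermitian matrices can be so divided,
while $2d$, respectively $4d-1$, matrices need not even have a bisection. No
arithmetic condition is placed on $n$ or $d$. Half of the optimal number is
obtained for every $d$. We also deduce some cases of the Audenaert--Ruskai
conjecture on quantum channels.
\end{abstract}

\section{Introduction}\label{sec1}

Lyapunov's convexity theorem implies that finitely many nonatomic measures can
be divided simultaneously into $n$ equal parts. The ham sandwich theorem and
Alon's necklace theorem \cite{Al} say how many measures can be handled by
partitions of a given complexity. There are versions of Lyapunov's theorem for
nonatomic operator algebras \cite{AA}. In a matrix algebra, however, the usual
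extreme point argument ends at a positive contraction which may have some
eigenvalues strictly between $0$ and $1$. Whether exact division by projections
is possible then depends on the number of constraints.

Let $\bb F$ be $\bb R$ or $\bb C$, put $\beta=\dim_{\bb R}\bb F$, and write
$H_N$ for the self-adjoint $N\times N$ matrices over $\bb F$. An
\emph{equipartition} of $A_1,\dots,A_m\in H_{nd}$ into $n\ge2$ parts is a family
of orthogonal projections $P_1,\dots,P_n$ of rank $d$, with sum $I$, such that
\[
\Tr(A_iP_j)=\tfrac1n\Tr A_i,\qquad 1\le i\le m,\quad 1\le j\le n.
\]
Let $e(n,d)$ be the largest $m$ for which every $m$-tuple has an equipartition.
The matrix ham sandwich problem asks for $e(2,d)$. The matrix necklace problem
asks for $\min_n e(n,d)$, the number of matrices which can be divided into any
number of parts.

Two kinds of results are available. For $d=1$, the classical fact that a complex
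matrix is unitarily equivalent to one with constant diagonal (see \cite{Fi})
handles two Hermitian matrices; the case of more matrices is studied in
\cite{DF}. For larger $d$ there are Borsuk--Ulam theorems. Barali\'c,
Blagojevi\'c, Karasev and Vu\v ci\'c \cite{BBKV} proved that if $d=2^a(2b+1)$,
then any $2^{a+1}-1$ continuous real functions on the Grassmannian of $d$-planes
in $\bb R^{2d}$ take the same values at some plane and at its orthogonal
complement. This gives $e(2,d)\ge 2d-1$ over $\bb R$ when $d$ is a power of $2$,
but only one matrix when $d$ is odd. Related results for a prime number of parts
are in \cite{BK}. For traces, we show that the arithmetic of $n$ and $d$ plays
essentially no role.

\begin{thm}\label{main}
For all $d\ge1$ and $n\ge2$ we have $e(n,d)\ge\beta d$ and
$e(2,d)\le\beta(2d-1)$. Moreover, there is an absolute constant $d_0$ such that,
for $d\ge d_0$,
\[
\beta(2d-2)\ \le\ \min_{n\ge2}e(n,d)\ =\ e(2,d)\ \le\ \beta(2d-1).
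\]
\end{thm}

Equipartitions also underlie a conjecture of Audenaert and Ruskai \cite{Ru},
which says that every quantum channel from $\bb M_d$ to $\bb M_n$ is the average
of $n$ channels with at most $d$ Kraus operators each. Kumar and Wolf \cite{KW}
have approached it in this way, using equivariant cohomology. The conjecture
concerns $d^2$ matrices of a special form. We obtain it for a class of channels,
but we do not settle it in general.

Section~\ref{sec2} proves the bounds that hold for all $d$, by minimizing over
the Grassmannian and counting dimensions. Section~\ref{sec3} contains a homotopy
criterion for the existence of a projection, and an estimate for the topological
complexity of the vectors that carry a large part of a matrix in a given
subspace. These are combined in Section~\ref{sec4} to gain the remaining factor
of $2$. The last section treats quantum channels.

Several of the techniques have antecedents. Perturbing an extremal element in a
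corner on which the constraints are not injective is the method of
Lindenstrauss \cite{Li}, used for operator algebras in \cite{AA} and
\cite[Lemma 2.1]{DFHS}. Lemma~\ref{basic} is a second order form of it, related
to the Morse index conditions of control theory \cite[Chapter 20]{AS}. The study
of quadratic maps through the sphere of multipliers is due to Agrachev (see
\cite{AL}), and the flow in Lemma~\ref{crit} is that of Kempf and Ness
\cite{KN}.

\section{A second order method}\label{sec2}

Subtracting multiples of the identity does not affect our problem, so we take
$A_1,\dots,A_m\in H_N$ to have trace zero. We write $G(k,N)$ for the manifold of
projections of rank $k$, identified with their ranges, and define
\[
\Psi(X)=(\Tr(A_iX))_{i=1}^m,\qquad Z(y)=\sum_{i=1}^m y_iA_i,
\qquad X\in H_N,\ y\in\bb R^m.
\]
Thus $\langle y,\Psi(X)\rangle=\Tr(Z(y)X)$, and we are looking for zeros of
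$\Psi$ on $G(k,N)$.

By a \emph{word} we mean an element $w\in\{0,1\}^N$ with exactly $k$ ones. We put
$r_t=w_1+\dots+w_t$, and let $\inv(w)$ be the number of pairs $i<j$ with $w_i=0$
and $w_j=1$. Counting the pairs with $i\le t<j$ gives
\begin{equation}\label{inv}
\inv(w)\ge(t-r_t)(k-r_t).
\end{equation}
For a matrix $Z\in H_N$ of trace zero, we list the eigenvalues as
$z_1\le\dots\le z_N$ and put $g_t=z_{t+1}-z_t$. An \emph{ordered eigenbasis} is
an orthonormal basis with $Ze_t=z_te_t$. The \emph{value} of $w$ at $Z$ is
\begin{equation}\label{abel}
\sum_{t=1}^N w_tz_t=-\sum_{t=1}^{N-1}\Big(r_t-\frac{kt}{N}\Big)g_t,
\end{equation}
where the equality is summation by parts.

\begin{lem}\label{basic}
If $m\le\beta\min\{k,N-k\}$, then $\Psi$ has a zero on $G(k,N)$.
\end{lem}

\begin{proof}
Let $P$ minimize $|\Psi|^2$ on $G(k,N)$, suppose that $y=\Psi(P)\ne0$, and put
$Z=Z(y)$. For $K=(I-P)KP$, consider the curve of projections
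\[
P(s)=e^{s(K-K^*)}Pe^{-s(K-K^*)}=P+s(K+K^*)+s^2(KK^*-K^*K)+O(s^3).
\]
Minimality gives $\langle y,\Psi(K+K^*)\rangle=0$ for all such $K$, so $Z$
commutes with $P$. Choose an ordered eigenbasis of $Z$ in which $P$ is diagonal,
with diagonal $w$. The value of $w$ is $\Tr(ZP)=|y|^2>0$. By \eqref{abel}, there
is a $t$ with $g_t>0$ and $r_t<kt/N$. The positive integers $p=t-r_t$ and
$q=k-r_t$ then satisfy $p/(N-k)+q/k>1$, whence
\[
pq\ge p+q-1\ge\min\{k,N-k\}.
\]
The matrices $K$ supported on the entries $(i,j)$ with $i\le t<j$, $w_i=0$ and
$w_j=1$ form a real space of dimension $\beta pq\ge m$. The map
$K\mapsto\Psi(K+K^*)$ sends this space into the hyperplane $y^\perp$, so it
annihilates some $K\ne0$. For this $K$,
\[
|\Psi(P(s))|^2=|y|^2+2s^2\sum_{i,j}|K_{ij}|^2(z_i-z_j)+O(s^3).
\]
The sum is negative because $g_t>0$, and this contradicts minimality.
\end{proof}

The lemma already divides matrices into any number of parts, not necessarily
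equal ones.

\begin{thm}\label{unequal}
Let $k_1+\dots+k_n=N$ and $m\le\beta\min_jk_j$. For any $A_1,\dots,A_m\in H_N$
there are projections $P_j$ of rank $k_j$, with sum $I$, such that
$\Tr(A_iP_j)=(k_j/N)\Tr A_i$ for all $i$ and $j$. In particular,
$e(n,d)\ge\beta d$.
\end{thm}

\begin{proof}
Assume that the traces are zero. Lemma~\ref{basic} supplies $P_1$. The
compressions of the $A_i$ to the range of $I-P_1$ again have trace zero, and we
continue by induction on $n$.
\end{proof}

The upper bound comes from prescribing one column.

\begin{lem}\label{upper}
For every $d$, we have $e(2,d)\le\beta(2d-1)$.
\end{lem}

\begin{proof}
Fix a unit vector $u\in\bb F^{2d}$. The matrices $uv^*+vu^*$, for
$v\in\bb F^{2d}$, form a real space of dimension $\beta(2d-1)+1$. If $P_1,P_2$
were an equipartition of a basis of this space, then
$\operatorname{Re}\,v^*(P_1-P_2)u=0$ for all $v$. Hence $(P_1-P_2)u=0$, which is
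impossible since $P_1-P_2$ is unitary.
\end{proof}

\section{Families of subspaces}\label{sec3}

Let $e_1,\dots,e_N$ be an orthonormal basis and let $V$ be a $k$-dimensional
subspace. The \emph{word of $V$} in this basis has $w_t=1$ precisely when the
$t^{\text{th}}$ coordinate functional, restricted to $V$, is not a linear
combination of the earlier ones. In particular,
\begin{equation}\label{ends}
w_1=0\iff e_1\perp V,\qquad\quad w_N=1\iff e_N\in V.
\end{equation}
By reduction to column echelon form, the subspaces with a given word $w$ form a
smooth cell $C_w$ of real codimension $\beta\inv(w)$ in $G(k,N)$. These are the
Schubert cells. We write $\Sigma$ for the unit sphere of $\bb R^m$.

\begin{lem}\label{crit}
Let $y\mapsto V_y$ be a continuous null-homotopic map from $\Sigma$ to $G(k,N)$.
Suppose that, for each $y$, the word of $V_y$ in some ordered eigenbasis of
$Z(y)$ has nonpositive value at $Z(y)$. Then $\Psi$ has a zero on $G(k,N)$.
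\end{lem}

\begin{proof}
Let $P_s(y)$ be the projection onto $e^{-sZ(y)}V_y$, and put
$f_s(y)=\Tr(Z(y)P_s(y))$. Fix $y$, and let $X$ be an $N\times k$ matrix whose
columns span $V_y$, written in the given eigenbasis. For a set $J$ of $k$ rows,
let $X_J$ be the corresponding submatrix and let $z_J=\sum_{t\in J}z_t$. The
Cauchy--Binet formula gives
\[
f_s(y)=-\frac12\frac{d}{ds}\log\det\big(X^*e^{-2sZ(y)}X\big)
=\frac{\sum_Jz_J|\det X_J|^2e^{-2sz_J}}{\sum_J|\det X_J|^2e^{-2sz_J}}.
\]
This is nonincreasing in $s$, and it tends to $\min\{z_J:\det X_J\ne0\}$ as
$s\to\infty$. The ones in the word of $V_y$ occupy a set $J$ with
$\det X_J\ne0$, so the limit is nonpositive.

Suppose that $\Psi$ has no zero, so that $|\Psi|\ge\delta>0$ on $G(k,N)$. The
open sets $\{f_s<\delta\}$ increase with $s$ and cover $\Sigma$. We may
therefore fix $s$ with $f_s<\delta$ everywhere. The map
$y\mapsto\Psi(P_s(y))/|\Psi(P_s(y))|$ from $\Sigma$ to itself is null-homotopic.
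It extends over the ball, and so has a fixed point $y$ by Brouwer's theorem. At
this point $f_s(y)=|\Psi(P_s(y))|\ge\delta$, a contradiction.
\end{proof}

To construct such a family we will have to move certain eigenvectors into
general position, and the next lemma makes room for this. We use the low
$M^*$-estimate (\cite{PT}; see \cite[Theorem 9.4.2]{Ve}) in the following form.
Let $T$ be a bounded symmetric subset of a Euclidean space with $0\in T$, and
put $\omega(T)=\bb E\sup_{v\in T}\langle\gamma,v\rangle$, where $\gamma$ is a
standard Gaussian vector. For each $j\ge1$, there are $j$ real linear functionals
whose common kernel meets $T$ only in vectors of norm at most
$C\omega(T)/\sqrt j$. Here $C$ is an absolute constant. Below, $\|\cdot\|_1$ and
$\|\cdot\|_2$ denote the trace and Hilbert--Schmidt norms.

\begin{lem}\label{genus}
Let $\cl S\subseteq H_N$ be a real subspace of dimension $l$, let $0<c\le1$, and
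let $\cl E$ be the set of unit vectors $e$ for which some nonzero $B\in\cl S$
satisfies $|\langle Be,e\rangle|\ge c\|B\|_2$. Then there are an integer
$j\le C_1c^{-4}l^{2/3}$, where $C_1$ is absolute, and a continuous map
$\phi\colon\cl E\to\bb F^j\setminus\{0\}$ such that
$\phi(\lambda e)=\lambda\phi(e)$ for all scalars $\lambda$ of modulus $1$.
\end{lem}

\begin{proof}
Let $B_1,\dots,B_l$ be an orthonormal basis of $\cl S$, and let $Q$ be the
spectral projection of $\sum B_i^2$ for $[0,l^{1/3}]$. Since $\sum B_i^2$ has
trace $l$, the rank of $I-Q$ is at most $l^{2/3}$. Put $D_i=QB_iQ$. Then
$\sum D_i^2\le Q(\sum B_i^2)Q$, so
\begin{equation}\label{fourth}
\sum_{i,i'}\|D_iD_{i'}\|_2^2=\Tr\Big[\Big(\sum_iD_i^2\Big)^2\Big]\le l^{4/3}.
\end{equation}
Regard $\bb F^N$ as a real Euclidean space, and let
\[
T=\Big\{\sum_ia_iD_ix\ :\ a\in\bb R^l,\ x\in\bb F^N,\ |a|\le1,\ |x|\le1\Big\}.
\]
The supremum defining $\omega(T)$ equals $\|\Gamma\|^{1/2}$, where $\Gamma$ is
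the $l\times l$ matrix with entries
$\operatorname{Re}\langle D_i\gamma,D_{i'}\gamma\rangle$. The matrix
$\bb E\Gamma$ is $\beta$ times the Gram matrix of the $D_i$, so its norm is at
most $2$. The $(i,i')$ entry of $\Gamma$ is a Gaussian quadratic form with
variance at most $2\beta\|D_iD_{i'}\|_2^2$. By \eqref{fourth},
\[
\omega(T)^2\le\bb E\|\Gamma\|
\le2+\big(\bb E\|\Gamma-\bb E\Gamma\|_2^2\big)^{1/2}\le4l^{2/3}.
\]
Each real functional is the real part of an $\bb F$-linear one. The low
$M^*$-estimate therefore gives an $\bb F$-linear map $L$ from $\bb F^N$ to a
space of dimension $O(c^{-4}l^{2/3})$ such that $Lv\ne0$ whenever $v\in T$ and
$|v|\ge c^2$.

For $e\in\cl E$, put $a_i=\langle B_ie,e\rangle$ and $v(e)=\sum a_iD_ie$. The
definition of $\cl E$ gives $|a|\ge c$, while Bessel's inequality for $ee^*$
gives $|a|\le1$. Thus $v(e)\in T$. Define
\[
\phi(e)=\big((I-Q)e,\ Lv(e)\big).
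\]
This is continuous and commutes with scalars of modulus $1$. If its first
component vanishes, then $\langle v(e),e\rangle=|a|^2\ge c^2$, so the second does
not.
\end{proof}

\section{Bisections and equipartitions}\label{sec4}

It will be enough to find one part of a division into two or three parts. We
therefore take $k=d$ and $N=nd$ with $n\in\{2,3\}$. Call a matrix $Z\in H_N$ of
trace zero \emph{peaked} if
\begin{equation}\label{peak}
z_2-z_1\ge z_N-z_3\qquad\text{and}\qquad\|Z-z_dI\|_1\le24(z_N-z_1).
\end{equation}
We first show that a word with few inversions can have positive value only
because of a single outlying eigenvalue.

\begin{lem}\label{words}
Let $d\ge128$ and $n\in\{2,3\}$. Suppose that $\inv(w)\le2d+n-5$ and that $w$
has positive value at $Z$. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $w_1=0$ and $Z$ is peaked.
\item[\rm(ii)] $n=2$, $w_N=1$ and $-Z$ is peaked.
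\end{itemize}
\end{lem}

\begin{proof}
Put $h_t=nr_t-t$. By \eqref{abel},
\begin{equation}\label{neg}
\sum_{t=1}^{N-1}h_tg_t<0,
\end{equation}
so $h_t<0$ for some $t$. Suppose that $w_1=1$. For this $t$, the number $r=r_t$
satisfies $1\le r\le d-1$, and \eqref{inv} gives
\[
\inv(w)\ge((n-1)r+1)(d-r).
\]
The right side is concave in $r$. If $n=3$ it is at least $2d-1$, contrary to
hypothesis. If $n=2$ and $r\le d-2$ it is at least $2d-2$, again contrary to
hypothesis. Hence $n=2$ and $r=d-1$, which forces $t=N-1$ and $w_N=1$. When
$n=2$, replacing $Z$ by $-Z$ and $w_t$ by $1-w_{N+1-t}$ preserves both the value
and the number of inversions. It thus remains only to show that $Z$ is peaked
when $w_1=0$.

In this case $h_1=-1$, and the first letter accounts for $d$ inversions. For
$2\le t\le N-1$, the nonnegative integers $p=t-1-r_t$ and $q=d-r_t$ therefore
satisfy $pq\le d+n-5$. If $q=0$, then $h_t=N-t\ge1$. If $p=0$, then
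$h_t\ge t-2$. Otherwise $p+q\le pq+1\le d+n-4$, so that
\[
2r_t-t=d-p-q-1\ge3-n.
\]
It follows that $r_t\ge1$ and $h_t\ge(n-2)r_t+3-n\ge1$. In all cases $h_2\ge0$
and $h_t\ge1$ for $t\ge3$. Now \eqref{neg} gives the first inequality of
\eqref{peak}.

For the second, write $h_t/n=\rho_t-\delta_t$, where
\[
\rho_t=\min\{t,d\}-t/n,\qquad\delta_t=\min\{t,d\}-r_t.
\]
Both quantities are nonnegative, and \eqref{inv} gives
$\delta_t(\delta_t+|t-d|)\le2d$. If $|t-d|\ge d/2$, then $\delta_t\le4$. If
$|t-d|<d/2$, then $\rho_t\ge d/4$ and $\delta_t\le\sqrt{2d}\le d/8$. Thus
$h_t/n\ge\rho_t/2-4$ for all $t$, and \eqref{neg} yields
$\sum\rho_tg_t\le8(z_N-z_1)$. Finally,
\[
\|Z-z_dI\|_1=\sum_{t<d}tg_t+\sum_{t\ge d}(N-t)g_t
\le3\sum_t\rho_tg_t\le24(z_N-z_1).\qedhere
\]
\end{proof}

In the next proof we use some standard facts from \cite{BCR}. A compact
semialgebraic pair can be triangulated. A semialgebraic surjection has a
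semialgebraic section. The domain of a semialgebraic map is a finite union of
smooth manifolds on each of which the map is smooth. Over $\bb R$, the word
``unitary'' means orthogonal.

\begin{thm}\label{onepart}
There is an absolute constant $d_0$ such that $\Psi$ has a zero on $G(d,nd)$
whenever $d\ge d_0$, $n\in\{2,3\}$ and $m\le\beta(2d+n-4)$.
\end{thm}

\begin{proof}
Choose $d_0\ge128$ so that $C_148^4(4d)^{2/3}\le d$ for $d\ge d_0$. We verify the
hypothesis of Lemma~\ref{crit} in four steps.

\medskip
\noindent\emph{Step 1: a generic tuple.}
By compactness of $G(d,N)$, the tuples for which $\Psi$ has a zero form a closed
set, so it suffices to treat a dense set of tuples. Let $M=\dim H_N-1$. The
matrices of trace zero with an eigenvalue of multiplicity at least $N-2$ are the
traceless parts of matrices of rank at most $2$. They form a semialgebraic set
of dimension at most $2\beta N$. The tuples for which $Z(y)$ lies in this set
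for some $y\in\Sigma$ therefore form a set of dimension at most
\[
(m-1)+2\beta N+(m-1)M<mM.
\]
We may thus assume that no $Z(y)$, $y\in\Sigma$, has an eigenvalue of
multiplicity $N-2$ or more.

\medskip
\noindent\emph{Step 2: the outlying eigenlines.}
Let $\Omega_-$ be the compact semialgebraic set of $y\in\Sigma$ for which $Z(y)$
is peaked. On $\Omega_-$ the eigenvalue $z_1$ is simple, since $z_1=z_2$ would
force $z_3=z_N$. If both $Z$ and $-Z$ were peaked, then adding the inequalities
\[
z_2-z_1\ge z_N-z_3,\qquad z_N-z_{N-1}\ge z_{N-2}-z_1
\]
would give $z_2=z_{N-1}$. Hence $\Omega_-$ is disjoint from
$\Omega_+=-\Omega_-$. On $\Omega=\Omega_-\cup\Omega_+$ we obtain a continuous
field of lines $\ell(y)\subseteq\bb F^N$, by taking the lowest eigenline of
$Z(y)$ on $\Omega_-$ and the highest on $\Omega_+$.

For a peaked matrix $Z$, we have $z_d-z_1\ge z_3-z_1\ge(z_N-z_1)/2$. Thus
$B=Z-z_dI$ satisfies
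\[
|\langle Be_1,e_1\rangle|\ge\|B\|_1/48\ge\|B\|_2/48.
\]
Apply Lemma~\ref{genus} with $c=1/48$ to the span of $I,A_1,\dots,A_m$, which
has dimension at most $4d$. The set $\cl E$ contains the unit vectors of every
$\ell(y)$. By the choice of $d_0$, we may take $\phi$ to have values in
$\bb F^d\setminus\{0\}$.

\medskip
\noindent\emph{Step 3: moving the eigenlines.}
Fix a $d$-dimensional subspace $V^0$ and an isometry
$R\colon V^0\to(V^0)^\perp$, and let $W=\{v+Rv:v\in V^0\}$. No line in $W$ is
contained in $V^0$ or orthogonal to it. Identify $\bb F^d$ with $W$. For
$y\in\Omega$ there are now two injective linear maps from $\ell(y)$ to
$\bb F^N$, both continuous in $y$. One is the inclusion, and the other agrees
with $\phi$ on unit vectors. They are sections of a bundle over $\Omega$ whose
fibre $\bb F^N\setminus\{0\}$ is $(\beta N-2)$-connected. Since $\Omega$ is a
finite complex of dimension at most $m-1\le\beta N-2$, the two sections are
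homotopic. Taking ranges gives a homotopy of line fields $\ell_s$ on $\Omega$,
with $\ell_0(y)\subseteq W$ and $\ell_1=\ell$.

The map $(U,\lambda)\mapsto(\lambda,U\lambda)$, where $U$ is unitary and
$\lambda$ is a line, is a fibre bundle over the space of pairs of lines. By
homotopy lifting, there is a continuous family of unitaries $U_s(y)$,
$y\in\Omega$, with $U_0(y)=I$ and $U_s(y)\ell_0(y)=\ell_s(y)$. The homotopy
extension property of $(\Sigma,\Omega)$ extends this family to all $y\in\Sigma$,
still with $U_0(y)=I$. The map $U=U_1$ is null-homotopic and, for $V=V^0$,
\begin{equation}\label{oblique}
\ell(y)\not\subseteq U(y)V\quad\text{and}\quad\ell(y)\not\perp U(y)V,
\qquad y\in\Omega.
\end{equation}
As $\Omega$ is compact, these properties survive small uniform perturbations. We
may therefore take $U$ to be smooth, and \eqref{oblique} then holds for all $V$
in a neighborhood of $V^0$.

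\medskip
\noindent\emph{Step 4: general position.}
Choose semialgebraically a unitary matrix $E(y)$ whose columns form an ordered
eigenbasis of $Z(y)$. Write $\Sigma$ as a finite union of manifolds
$\Sigma_\alpha$ on which $E$ is smooth. The subspaces $V$ for which $U(y)V$ has
word $w$ in this basis, for some $y\in\Sigma_\alpha$, make up the image of the
smooth map
\[
\Sigma_\alpha\times C_w\to G(d,N),\qquad(y,X)\mapsto U(y)^{-1}E(y)X.
\]
Here $C_w$ is taken in the standard basis. This image has measure zero when
$\beta\inv(w)>m-1$. We can thus fix $V$ so that \eqref{oblique} holds and, for
every $y\in\Sigma$, the word $w$ of $V_y=U(y)V$ satisfies
$\beta\inv(w)\le m-1$. In particular, $\inv(w)\le2d+n-5$.

Suppose that this word had positive value at $Z(y)$. By Lemma~\ref{words} and
\eqref{ends}, either $y\in\Omega_-$ and $\ell(y)\perp V_y$, or $y\in\Omega_+$ and
$\ell(y)\subseteq V_y$. Both are excluded by \eqref{oblique}. The family $V_y$ is
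null-homotopic because $U$ is, and Lemma~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bounds for all $d$ are Theorem~\ref{unequal} and Lemma~\ref{upper}. Let
$d\ge d_0$. The case $n=2$ of Theorem~\ref{onepart} gives
$e(2,d)\ge\beta(2d-2)$.

Now put $m=e(2,d)$, so that $m\le\beta(2d-1)$. We show by induction on $n\ge2$
that any $m$ matrices of trace zero in $H_{nd}$ have an equipartition. For $n=2$
this is the definition of $m$. For $n=3$, Theorem~\ref{onepart} gives a zero $P$
of $\Psi$ of rank $d$, and we bisect the compressions to the range of $I-P$. For
$n\ge4$, Lemma~\ref{basic} gives a zero $P$ of rank $2d$, since $m\le2\beta d$.
We then apply the induction hypothesis to the ranges of $P$ and $I-P$. Hence
$e(n,d)\ge e(2,d)$ for all $n$.
\end{proof}

Combining this with the bisection theorem of \cite{BBKV} quoted in the
introduction, we obtain the exact answer in infinitely many dimensions.

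\begin{cor}\label{exact}
If $\bb F=\bb R$ and $d\ge d_0$ is a power of $2$, then
$\min_{n\ge2}e(n,d)=2d-1$.
\end{cor}

\begin{rem}
(i)\quad We do not know whether $e(2,d)=\beta(2d-1)$ always holds. One new case
that would have to be treated is the word which starts with $100$ and continues
with all the remaining ones. It has $2d-2$ inversions, and its value can be
positive because of three outlying eigenvalues.

\medskip
\noindent(ii)\quad The constant $d_0$ given by the proof is very large. For
smaller $d$, our bounds determine $\min_ne(n,d)$ only within a factor of $2$.

\medskip
\noindent(iii)\quad For a fixed $n\ge3$, Theorem~\ref{main} gives only a lower
bound on $e(n,d)$, and the true value may be larger.\hfill$\square$
\end{rem}

\section{Quantum channels}\label{sec5}

Here $\bb F=\bb C$. A channel $\Phi\colon\bb M_d\to\bb M_n$ is a completely
positive trace preserving map. It can be written as
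\[
\Phi(\rho)=\sum_{a=1}^{nd}K_a\rho K_a^*,\qquad\sum_aK_a^*K_a=I,
\]
where some of the Kraus operators $K_a$ may be zero. The operator system
$\cl N_\Phi=\operatorname{span}\{K_a^*K_b\}\subseteq\bb M_d$ does not depend on
this representation.

\begin{cor}\label{channels}
Suppose that $\dim\cl N_\Phi\le2d$, or that $d\ge d_0$ and
$\dim\cl N_\Phi\le4d-4$. Then $\Phi$ is the average of $n$ channels, each having
at most $d$ Kraus operators.
\end{cor}

\begin{proof}
The real linear map $\Theta(X)=\sum_{a,b}X_{ab}K_a^*K_b$ sends $H_{nd}$ into the
self-adjoint part of $\cl N_\Phi$, and $\Theta(I)=I$. Its $\dim\cl N_\Phi$ real
coordinates have the form $X\mapsto\Tr(A_iX)$. By Theorem~\ref{main}, there are
projections $P_1,\dots,P_n$ of rank $d$, with sum $I$, such that
$\Theta(P_j)=I/n$. The maps
\[
\Phi_j(\rho)=n\sum_{a,b}(P_j)_{ab}K_b\rho K_a^*
\]
therefore preserve the trace and have average $\Phi$. As $u$ runs through an
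orthonormal basis for the range of $P_j$, the $d$ operators
$\sqrt n\sum_b\overline{u_b}K_b$ are Kraus operators for $\Phi_j$.
\end{proof}

The first hypothesis holds for every channel with $d=2$, a case which is also
treated in \cite{KW}. In general $\dim\cl N_\Phi$ can be as large as $d^2$. For
$d\ge4$ this exceeds $e(2,d)$, by Lemma~\ref{upper}, although the conjecture is
true for $n=2$ (see \cite{Ru}). Thus the full Audenaert--Ruskai conjecture cannot
be deduced from the number of constraints alone.

\end{document}
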